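# Besov well-posedness of the multi-component Camassa–Holm system from one ODE in a Banach algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Yin proved local well-posedness and a continuation criterion for the Xia–Qiao system in $B^s_{p,r}(\mathbb R)$, $s>\max\{1/p,1-1/p\}$. We give a short proof of both results that uses no Besov transport theory, commutator estimates or paraproducts. In Lagrangian variables the system is a Lipschitz ODE in a Banach algebra. A suitable choice of the algebra norm makes the existence time depend only on the supremum of the data, and the continuation criterion follows at once. The same proof covers all $s>1/p$ and the endpoint $B^{1/p}_{p,1}$, $p<\infty$.

## 1. Introduction

### The theorem

The system of Xia and Qiao [13] on the real line is

$$
\begin{aligned}
m_{j,t}&=(m_jH)_x+m_jH+\tfrac1{(N+1)^2}\sum_{i=1}^N\big[m_i(u_j-u_{j,x})(v_i+v_{i,x})+m_j(u_i-u_{i,x})(v_i+v_{i,x})\big],\\
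n_{j,t}&=(n_jH)_x-n_jH-\tfrac1{(N+1)^2}\sum_{i=1}^N\big[n_i(u_i-u_{i,x})(v_j+v_{j,x})+n_j(u_i-u_{i,x})(v_i+v_{i,x})\big],
\end{aligned}
$$

where $m_j=u_j-u_{j,xx}$ and $n_j=v_j-v_{j,xx}$ for $1\le j\le N$. Put $U=(u_1,\dots,u_N,v_1,\dots,v_N)$ and $M=U-U_{xx}$. As in [18], $H$ is a polynomial of degree $l$ in $(U,U_x)$.

Let $K_\pm=(1\pm\partial)^{-1}$ be convolution with the probability density $e^{-|x|}\mathbf 1_{\pm x>0}$. Write $C_b$ for the bounded continuous functions on $\mathbb R$. For $f\in C_b$, the function $K_\pm f$ is the only bounded solution of $g\pm g'=f$. Since $U\mp U_x=K_\pm M$, the system has the form

$$
M_t=\big(H(V)M\big)_x+G(V)M,\qquad V=(V_+,V_-)=(K_+M,K_-M). \tag{1}
$$

Here $M$ takes values in $\mathbb R^d$ with $d=2N$. The scalar polynomial $H$ and the matrix polynomial $G$ have degree at most $q=\max\{l,2\}$. We use nothing else about the system. Solutions are understood in the sense of distributions, and the norm of a vector of functions is the largest norm of a component.

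Fix $p,r\in[1,\infty]$ and write $B^\sigma=B^\sigma_{p,r}(\mathbb R)$. Let $E^s(T)$ be the set of bounded maps $[0,T]\to B^s$ that belong to

$$
C([0,T];B^\sigma)\cap C^1([0,T];B^{\sigma-1})
$$

for $\sigma=s$ if $r<\infty$, and for every $\sigma<s$ if $r=\infty$.

**Theorem.** *Assume that*

$$
s>1/p,\qquad\text{or}\qquad s=1/p,\quad p<\infty,\quad r=1. \tag{2}
$$

*There is $c=c(H,G,s,p,r)>0$ such that the following hold with $T_a=c(1+a)^{-q}$.*

1. *(Existence.) If $M_0\in B^s$ and $\|M_0\|_\infty\le a$, then (1) has a solution $M\in E^s(T_a)$ with $M(0)=M_0$.*
2. *(Uniqueness.) Two bounded continuous solutions on $[0,T]\times\mathbb R$ with the same initial value coincide. In particular, solutions in $E^s(T)$ are unique.*
3. *(Continuation.) If the maximal existence time $T^*$ in $B^s$ is finite, then*
$$
(1+\|M(t)\|_\infty)^q\ge\frac{c}{T^*-t}\quad(0\le t<T^*),\qquad\text{and hence}\qquad\int_0^{T^*}\|M(t)\|_\infty^q\,dt=\infty .
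$$
4. *(Continuous dependence.) The map $M_0\mapsto M$ is continuous from $\{M_0\in B^s:\|M_0\|_\infty\le a\}$ to $C([0,T_a];B^\sigma)$, with $\sigma$ as in the definition of $E^s$.*

### Previous results

The main theorem of Zhang and Yin [18, Theorem 3.1] is local existence and uniqueness in $E^s(T)$ for $s>\max\{1/p,1-1/p\}$. Their Theorem 3.2 is the integral criterion in part 3, in the same range. Special cases of the system had been treated in [6, 14].

Their proof follows Danchin's method [4]. It rests on the theory of linear transport equations in Besov spaces [1, Chapter 3], and thus on commutator estimates. It also needs a product law in $B^{s-1}$, whose index may be negative. An iteration is shown to be bounded in $B^s$ and Cauchy in $B^{s-1}$, with separate arguments at $s=1+1/p$ and $s=2+1/p$. The continuation criterion takes a further three-step bootstrap. This is the only proof I know that covers the whole statement.

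Later work reaches critical spaces for related equations [12, 15, 16, 17]. In [12, 15, 17], Lagrangian coordinates give uniqueness, but existence still comes from transport theory.

A second line of work solves such equations as ODEs in Lagrangian coordinates. It goes back to Ebin and Marsden [5], and for the Camassa–Holm equation includes Misiołek [11] and Lee and Preston [10]. Closest to this paper are Gao and Liu [7], on classical solutions of the modified Camassa–Holm equation, and Karlsen and Rybalko [9]. The latter treat a two-component case of (1), with $G=0$, in $C^k\cap W^{k,1}$. They estimate the kernels $e^{-|y(\xi)-y(\eta)|}$ directly and obtain regularity by induction on the integer $k$. These results do not cover the Besov scale.

### What is new

The contribution is the proof. The Lagrangian viewpoint and the variable $W=y_\xi\,M\circ y$ come from the works just cited. Three steps make them sufficient for the full theorem.

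- We *define* the nonlocal terms by the first-order equations $(y_\xi\pm\partial_\xi)Z_\pm=W$ and solve these by contraction. Equivalent identities appear in [9] as consequences of the kernel formulas. Used as a definition, they remove all kernel estimates and give an ODE in an abstract Banach algebra.
- We return to Eulerian variables using the chain rule and linear interpolation. No value of $s$, $p$ or $r$ needs a separate argument.
- We solve the ODE in the norm $\kappa\|f\|_\infty+\varepsilon\|f\|_{B^s}$, which is an algebra norm for every $\varepsilon>0$. Taking $\varepsilon$ small replaces the a priori estimates behind the continuation criterion.

The wider range (2), the larger uniqueness class, the blow-up rate and part 4 are by-products that go beyond the statements in [18]. We do not revisit the applications to two special subsystems in [18, Section 4].

The outside tools are the contraction principle, $C^1$ dependence of scalar ODE flows on their initial point [8, Chapter V], and the basic facts about dyadic blocks listed in Section 3.

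## 2. The system as an ODE

Call a Banach space $A\subset C_b$ *admissible* if, for all $f,g\in A$, the functions $fg$ and $K_\pm f$ lie in $A$ and

$$
\|f\|_\infty\le\|f\|_A,\qquad\|fg\|_A\le\|f\|_A\|g\|_A,\qquad\|K_\pm f\|_A\le\|f\|_A .
$$

The space $C_b$ itself is admissible.

Let $A$ be admissible. Given $\rho\in A$ with $\|\rho\|_A\le\frac12$ and $W\in A^d$, consider

$$
(1+\rho\pm\partial_\xi)Z_\pm=W. \tag{3}
$$

For $Z_\pm\in C_b^d$, this is equivalent to $Z_\pm=K_\pm(W-\rho Z_\pm)$. The right side is a $\frac12$-contraction both in $C_b^d$ and in $A^d$. Hence (3) has exactly one bounded continuous solution $Z=(Z_+,Z_-)=Z(\rho,W)$, and its components lie in $A$. With $\tilde Z=Z(\tilde\rho,\tilde W)$, the fixed point equation gives

$$
\|Z\|_A\le2\|W\|_A,\qquad\|Z-\tilde Z\|_A\le2\|W-\tilde W\|_A+2\|\tilde Z\|_A\|\rho-\tilde\rho\|_A. \tag{4}
$$

By (3), the derivative $\partial_\xi Z_\pm=\pm\big(W-(1+\rho)Z_\pm\big)$ also lies in $A^d$. So no derivative is lost in the ODE

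$$
\rho_t=-\nabla H(Z)\cdot Z_\xi,\qquad W_t=G(Z)W,\qquad(\rho,W)(0)=(0,M_0). \tag{5}
$$

For $R\ge1$, give $A\times A^d$ the norm $\max\{4\|\rho\|_A,\ \|W\|_A/R\}$. Its closed ball of radius $2$ is

$$
\mathcal B_R=\{\|\rho\|_A\le\tfrac12,\ \|W\|_A\le2R\}.
$$

**Lemma 1.** *There is $L=L(H,G)>0$, independent of $A$ and $R$, such that the vector field in (5) is bounded by $LR^q$ and is $LR^q$-Lipschitz on $\mathcal B_R$. If $\|M_0\|_A\le R$ and $T\le1/(2LR^q)$, then (5) has a $C^1$ solution $[0,T]\to\mathcal B_R$. It is a Lipschitz function of $M_0$, uniformly in $t$.*

*Proof.* By (4) and the formula for $Z_\xi$, the maps $W/R$, $Z/R$ and $Z_\xi/R$ are bounded and Lipschitz on $\mathcal B_R$, with absolute constants. The normalized components of the vector field are $-4\nabla H(Z)\cdot Z_\xi$ and $G(Z)W/R$. They are polynomials in these three maps, with no constant term and with coefficients $O(R^q)$. Since the norm of $A$ is submultiplicative, the first claim follows.

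Call the vector field $F$. The initial point $X_0=(0,M_0)$ has norm at most $1$. So $X\mapsto X_0+\int_0^tF(X)\,d\tau$ maps $C([0,T];\mathcal B_R)$ to itself and is a $\frac12$-contraction. Its fixed point is a $2$-Lipschitz function of $X_0$. ∎

The next lemma translates between (1) and (5). We write $(f\circ y)(t,\xi)=f(t,y(t,\xi))$, and $y^{-1}$ denotes the inverse in the space variable.

**Lemma 2.** *Let $M$ be bounded and continuous on $[0,T]\times\mathbb R$, and let $y\in C^1([0,T]\times\mathbb R)$ satisfy $|y_\xi-1|\le\frac12$. Put*

$$
\rho=y_\xi-1,\qquad W=y_\xi\,(M\circ y),\qquad Z=Z(\rho,W).
$$

*Then $V\circ y=Z$. If also $y_t=-H(Z)$, then $M$ solves (1) if and only if $W_t=G(Z)W$.*

*Proof.* Compose $V_\pm\pm\partial_xV_\pm=M$ with $y$ and multiply by $y_\xi$. This shows that $V\circ y$ solves (3), so $V\circ y=Z$.

The map $(t,\xi)\mapsto(t,y(t,\xi))$ is a $C^1$ diffeomorphism of $(0,T)\times\mathbb R$. Hence $\phi\mapsto\psi=\phi\circ y$ is a bijection of the compactly supported $C^1$ test functions. If $y_t=-H(Z)$, then $\psi_t=(\phi_t-H(V)\phi_x)\circ y$, and the substitution $x=y(t,\xi)$ gives

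$$
\iint\big[M(\phi_t-H(V)\phi_x)+G(V)M\phi\big]\,dx\,dt=\iint\big[W\psi_t+G(Z)W\psi\big]\,d\xi\,dt .
$$

The two sides are the weak forms of the two equations. Since $W$ and $G(Z)W$ are continuous, the second equation holds weakly exactly when it holds pointwise. ∎

**Construction of a solution.** Take $(\rho,W)$ from Lemma 1 and set

$$
y(t,\xi)=\xi-\int_0^tH(Z(\tau,\xi))\,d\tau,\qquad M=\frac{W}{1+\rho}\circ y^{-1}. \tag{6}
$$

Both $Z$ and $Z_\xi$ are continuous in $(t,\xi)$, so $y$ is $C^1$. The first equation in (5) gives $y_\xi=1+\rho\in[\frac12,\frac32]$. Thus $M$ is well defined, bounded and continuous. By Lemma 2 it solves (1), and $M(0)=M_0$.

**Proof of uniqueness.** Let $M$ and $\tilde M$ be bounded continuous solutions with the same initial value. Take $A=C_b$ and $R=1+\sup|M|+\sup|\tilde M|$.

The function $h=H(V)$ and its derivative $h_x$ are bounded and continuous. So the flow defined by $y_t=-h\circ y$, $y(0,\xi)=\xi$, is $C^1$ and satisfies

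$$
\partial_ty_\xi=-\partial_\xi(h\circ y),\qquad y_\xi=\exp\Big(-\int_0^th_x\circ y\,d\tau\Big).
$$

On a short interval $[0,\delta]$, the pair $X=(\rho,W)$ of Lemma 2 therefore stays in $\mathcal B_R$. By that lemma it satisfies (5) at each $\xi$. The same holds for the pair $\tilde X$ built from $\tilde M$.

Integrate (5) in time at each $\xi$ and use the Lipschitz bound of Lemma 1:

$$
\sup_{[0,\delta]}\|X-\tilde X\|\le\delta LR^q\sup_{[0,\delta]}\|X-\tilde X\|.
$$

For small $\delta$ this forces $X=\tilde X$. Both solutions are recovered from their pairs by (6), so $M=\tilde M$ on $[0,\delta]$. The largest interval starting at $0$ on which they agree is closed, and the argument can be restarted at its endpoint. So it is $[0,T]$. ∎

## 3. Two lemmas on Besov spaces

We use the standard dyadic blocks $\Delta_j$, $j\ge-1$, of [1, Chapter 2], with $S_j=\sum_{-1\le i<j}\Delta_i$ and

$$
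\|f\|_{B^\sigma}=\big\|(2^{j\sigma}\|\Delta_jf\|_p)_{j\ge-1}\big\|_{\ell^r}.
$$

The operators $\Delta_j$ and $S_j$ are convolutions with kernels bounded in $L^1$. For $j\ge0$, their symbols are supported in $\frac34 2^j\le|\omega|\le\frac83 2^j$ and $|\omega|\le\frac43 2^j$ respectively. The spaces $B^\sigma$ are complete. The following facts come directly from the definition and Bernstein's inequalities.

- **(B1)** If $\sigma>0$, then $B^\sigma\hookrightarrow L^p$, and $f=\sum_j\Delta_jf$ in $L^p$ for $f\in B^\sigma$. Under (2), $s>0$ and $B^s\hookrightarrow C_b$.
- **(B2)** $\|f\|_{B^{\sigma+1}}\approx\|f\|_{B^\sigma}+\|f'\|_{B^\sigma}$.
- **(B3)** If $Y=B^\tau$ with $\tau>0$, or $Y=W^{1,p}$ with $\tau=1$, then $2^{j\tau}\|\Delta_jf\|_p\lesssim\|f\|_Y$ and $\|\Delta_jf\|_Y\lesssim2^{j\tau}\|\Delta_jf\|_p$.

The first lemma is classical; see [1, Chapter 2] and [2, Chapter 6]. We include its short proof.

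**Lemma 3.** *Let $\sigma>0$.*

*(a) There is $\kappa\ge1$ such that, for $f,g\in B^\sigma\cap L^\infty$,*
$$
\|fg\|_{B^\sigma}\le\kappa\big(\|f\|_\infty\|g\|_{B^\sigma}+\|f\|_{B^\sigma}\|g\|_\infty\big).
$$

*(b) Let $Y$ and $\tau$ be as in (B3), with $\tau>\sigma$. A linear operator $P$ that is bounded on $L^p$ and on $Y$ is bounded on $B^\sigma$, with norm controlled by those two norms.*

*Proof.* (a) The Fourier supports give $\Delta_j(S_{j-2}f\,S_{j-2}g)=0$. Hence

$$
\|\Delta_j(fg)\|_p\lesssim\|fg-S_{j-2}f\,S_{j-2}g\|_p\lesssim\sum_{i\ge j-2}\big(\|f\|_\infty\|\Delta_ig\|_p+\|g\|_\infty\|\Delta_if\|_p\big).
$$

Multiply by $2^{j\sigma}$ and apply Young's inequality for sequences.

(b) The two bounds on $P$, together with (B3), give

$$
2^{j\sigma}\|\Delta_jP\Delta_if\|_p\lesssim\min\big\{2^{(j-i)\sigma},\,2^{(i-j)(\tau-\sigma)}\big\}\;2^{i\sigma}\|\Delta_if\|_p .
$$

Sum over $i$ and apply Young's inequality again. ∎

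From now on assume (2), and let $\kappa$ be the constant of Lemma 3(a) for $\sigma=s$. For $\varepsilon>0$, let $A_\varepsilon$ be the space $B^s$ with the equivalent norm

$$
\|f\|_{A_\varepsilon}=\kappa\|f\|_\infty+\varepsilon\|f\|_{B^s}.
$$

**The space $A_\varepsilon$ is admissible for every $\varepsilon>0$.** Indeed, $K_\pm$ commutes with $\Delta_j$ and has norm at most $1$ on $L^p$ and $L^\infty$. Moreover,

$$
\|fg\|_{A_\varepsilon}\le\kappa\|f\|_\infty\|g\|_\infty+\varepsilon\kappa\big(\|f\|_\infty\|g\|_{B^s}+\|f\|_{B^s}\|g\|_\infty\big)\le\|f\|_{A_\varepsilon}\|g\|_{A_\varepsilon}.
$$

It remains to control the change of variable in (6). Changes of variable in Besov spaces are studied in depth in [3]; the case we need is elementary.

**Lemma 4.** *Fix $\varepsilon>0$. Let $\mathcal Y$ be the set of $y\in C^1(\mathbb R)$ with $\|y'-1\|_{A_\varepsilon}\le\frac12$, and put $P_yf=f\circ y^{-1}$.*

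*(a) For $0<\sigma\le s+1$, the operators $P_y$, $y\in\mathcal Y$, are uniformly bounded on $B^\sigma$.*

*(b) Let $\sigma=s$ if $r<\infty$, and let $0<\sigma<s$ if $r=\infty$. Suppose that $y_n,y\in\mathcal Y$, $\|y_n-y\|_\infty\to0$, and $f_n\to f$ in $B^s$. Then $P_{y_n}f_n\to P_yf$ in $B^\sigma$.*

*Proof.* (a) All bounds below are uniform in $y\in\mathcal Y$. The function $1/y'-1=\sum_{k\ge1}(1-y')^k$ has norm at most $1$ in $A_\varepsilon$. So multiplication by $1/y'$ is bounded on $L^p$ and on $B^s$. By Lemma 3(b) it is bounded on $B^\sigma$ for $0<\sigma\le s$.

We have $\frac12\le y'\le\frac32$ and

$$
(P_yf)'=P_y(f'/y')\qquad(f\in W^{1,p}). \tag{7}
$$

Thus $P_y$ is bounded on $L^p$ and on $W^{1,p}$, and therefore on $B^\sigma$ for $0<\sigma<1$.

Suppose that $P_y$ is bounded on $B^\sigma$ for some $\sigma\in(0,s]$. By (7) and (B2) it is bounded on $B^{\sigma+1}$. By Lemma 3(b) it is then bounded on $B^\tau$ for all $0<\tau\le\sigma+1$. Finitely many such steps reach $s$, and one more reaches $s+1$.

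(b) We have $S_jf\in B^{s+1}$ and $S_jf\to f$ in $B^\sigma$. By (a), it therefore suffices to treat $f_n=f\in B^{s+1}$. Put $\delta_n=\|y_n^{-1}-y^{-1}\|_\infty\le2\|y_n-y\|_\infty$. Then

$$
|P_{y_n}f-P_yf|(x)\le\int_{-\delta_n}^{\delta_n}|f'(y^{-1}(x)+z)|\,dz,
$$

so $\|P_{y_n}f-P_yf\|_p\le3\delta_n\|f'\|_p$ by Minkowski's inequality. By (a), these differences are also bounded in $B^{s+1}$. Hence

$$
\|P_{y_n}f-P_yf\|_{B^s}\lesssim\sum_{j\ge-1}\min\{2^{js}\delta_n,\,2^{-j}\}\longrightarrow0. \qquad∎
$$

## 4. Proof of the theorem

Let $\sigma=s$ if $r<\infty$, and let $1/p<\sigma<s$ if $r=\infty$. Smaller values of $\sigma$ then follow by embedding. In both cases $B^\sigma$ embeds in $C_b$ and is an algebra, by (B1) and Lemma 3(a).

**Part 2.** Uniqueness among bounded continuous solutions was proved in Section 2. It applies to $E^s(T)$ because $B^\sigma\hookrightarrow C_b$.

**Parts 1 and 4.** Let $b>0$ be arbitrary, and put

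$$
D=\{M_0\in B^s:\|M_0\|_\infty\le a,\ \|M_0\|_{B^s}\le b\}.
$$

Choose

$$
\varepsilon=1/b,\qquad R=\kappa(1+a),\qquad c=1/(2L\kappa^q).
$$

On $D$ we have $\|M_0\|_{A_\varepsilon}\le\kappa a+1\le R$. Lemma 1 with $A=A_\varepsilon$ solves (5) up to the time $1/(2LR^q)=T_a$, **which does not depend on $b$**. Formula (6) then gives a solution of (1):

$$
M(t)=P_{y(t)}f(t),\qquad y(t)\in\mathcal Y,\qquad f=\frac W{1+\rho}=\sum_{k\ge0}(-\rho)^kW .
$$

By Lemma 1, (4) and (6), the map $(t,M_0)\mapsto\big(f(t),\,y(t)-\mathrm{id}\big)$ is bounded and continuous from $[0,T_a]\times D$ to $B^s\times C_b$. By Lemma 4, the map $(t,M_0)\mapsto M(t)$ is bounded in $B^s$ and continuous into $B^\sigma$. Since $[0,T_a]$ is compact and $b$ is arbitrary, this proves part 4.

Because $B^\sigma$ is an algebra on which $K_\pm$ are bounded, both $H(V)M$ and $G(V)M$ lie in $C([0,T_a];B^\sigma)$. Equation (1) and (B2) now give $M\in C^1([0,T_a];B^{\sigma-1})$. So $M\in E^s(T_a)$, which proves part 1.

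**Part 3.** For $t<T^*$, apply part 1 with initial value $M(t)$ and $a=\|M(t)\|_\infty$. By uniqueness, the resulting solution continues $M$ up to time $t+T_a$. Hence

$$
T^*-t\ge c\,(1+\|M(t)\|_\infty)^{-q}.
$$

This is the stated rate. The integral diverges because $1/(T^*-t)$ is not integrable on $(0,T^*)$. ∎
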